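\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Pic{Pic}
\newcommand\Q{\mathbb Q}
\newcommand\cO{\mathcal O}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\bK{\mathbf K}
\newcommand\bL{\mathbf L}
\newcommand\bF{\mathbf F}
\newcommand\simQ{\sim_{\mathbb Q}}
\newcommand\pair[2]{\langle #1,#2\rangle}

\title[Canonical bundle formula for fibrations of curves]{A short proof of the canonical bundle formula for inseparable fibrations of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

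\begin{document}

\begin{abstract}
We give a short proof of the canonical bundle formula of Chen, Wang and Zhang for inseparable fibrations of relative dimension one over a base of maximal Albanese dimension. The main step is one application of Zariski's lemma after a purely inseparable base change. In the klt case the proof needs neither finiteness of the Albanese morphism nor resolution of singularities. The same computation reproves their theorem that an Albanese morphism of relative dimension one is a fibration when $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is nef.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a fibration with $K_X+\Delta\simQ f^*D$. A canonical bundle formula bounds $D$ from below in terms of the geometry of $S$. Over $\mathbb C$ such formulas come from Hodge theory (\cite{FM00,Amb04}). In characteristic $p>0$ and relative dimension one, the moduli of curves can be used when the geometric generic fiber is smooth and log canonical (\cite{CZ15,CTX15}). Witaszek \cite{Wit21} allowed boundaries that are inseparable over $S$. Chen, Wang and Zhang \cite{CWZ} then treated singular and even non-reduced geometric generic fibers. Our purpose is to simplify the proof of their main theorem, which we obtain in the following form.

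\begin{thm}[{cf.\ \cite[Theorem~1.3]{CWZ}; see Section~\ref{sec:insep}}]\label{thm:main}
Let $f\colon X\to S$ be an inseparable fibration of relative dimension one between normal projective varieties, with $X$ $\Q$-factorial. Let $\Delta\ge0$ be a $\Q$-divisor on $X$ and $D$ a $\Q$-divisor on $S$. Suppose that
\begin{enumerate}[\rm(C1)]
\item the generic fiber $(X_\eta,\Delta_\eta)$ is lc;
\item $K_X+\Delta\simQ f^*D$ over a big open subset of $S$;
\item the Albanese morphism $a_S\colon S\to A$ is generically finite.
\end{enumerate}
Then:
\begin{enumerate}[\rm(1)]
\item If $a_S$ is separable, then $D-\frac1{2p}K_S$ is $\Q$-linearly equivalent to an effective divisor, and hence $\kappa(S,D)\ge\kappa(S,K_S)$.
\item If $a_S$ is inseparable, then $\kappa(S,D)\ge0$, and $\kappa(S,D)=0$ forces $a_S$ to be purely inseparable of height one. If in addition $(X_\eta,\Delta_\eta)$ is klt, then $\kappa(S,D)\ge1$.
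\end{enumerate}
\end{thm}

In \cite{CWZ} the last assertion has three further hypotheses: $a_S$ is finite, (C2) holds over all of $S$, and singularities can be resolved in dimension $\dim S$. It is deduced there from the next theorem. Here both follow directly from one inequality.

\begin{thm}[{\cite[Theorems~1.5 and~8.1]{CWZ}; see Section~\ref{sec:alb}}]\label{thm:alb}
Let $X$ be a normal $\Q$-factorial projective variety and $\Delta\ge0$ a $\Q$-divisor with $-(K_X+\Delta)$ nef. Let $X\xrightarrow{f}S\to A$ be the Stein factorization of the Albanese morphism. If $f$ has relative dimension one and $(X_\eta,\Delta_\eta)$ is klt, then $S\to A$ is an isomorphism.
\end{thm}

For strongly $F$-regular pairs with $-(K_X+\Delta)$ nef of index prime to $p$, Ejiri and Patakfalvi \cite{EP23} showed that $S\to A$ is surjective and purely inseparable. Fan and Zhang \cite{FZ26} recently showed that it is then an isomorphism, in any relative dimension. These results rest on positivity theorems for direct images. They do not cover Theorem~\ref{thm:main}, nor the singularities allowed in Theorem~\ref{thm:alb}.

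The remaining theorem of \cite{CWZ} concerns separable fibrations. We do not use it, but for completeness we prove it in Section~\ref{sec:sep}.

\subsection*{Idea of the proof}
Pull back by a high power of the Frobenius of $A$ and normalize. This gives a generically smooth fibration $g\colon Y\to W$ with an effective boundary, whose horizontal part we call $G$. Zariski's lemma bounds $g_*(G^2)$ from above by $4D$. In the klt case, adjunction bounds $g_*(T^2)$ from below by a negative multiple of $D$, for each component $T$ of $G$. If $a_S$ is inseparable, a linear relation between the invariant $1$-forms produces a moving part in $g_*(G^2)$, up to these terms and a vertical one. Hence a multiple of $D$ moves.

The two steps that make this work are Lemma~\ref{lem:hodge} and Proposition~\ref{prop:model}(3). They replace the classification of non-smooth curves of genus one, the case analysis for conic fibrations, the construction of a second fibration over $\mathbb P^1$, and the descent of foliations in \cite[Sections~3--5 and~8]{CWZ}.

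The other ideas are borrowed, and we prove what we need of them. The tower of base changes is used in \cite[Section~7.1]{CWZ} and \cite[Section~4]{EP23}. Detecting inseparability by the theorem of Igusa and Serre goes back to \cite[Proposition~1.4]{HPZ19}. Lemma~\ref{lem:insep}(1) is a form of a theorem of Ji and Waldron \cite{JW21}. Adjunction on horizontal divisors is the method of \cite{Wit21,CWZ}.

The assertion about height one also needs the characterization of abelian varieties in \cite{HPZ19}, which is stated there for smooth varieties. For this reason \cite[Theorem~7.3]{CWZ} assumes a resolution. The appendix extends the characterization to normal varieties, and a reader who grants resolutions can skip it.

\subsection*{Conventions}
\begin{itemize}
\item Varieties are integral and quasi-projective over an algebraically closed field $k$ of characteristic $p>0$. A \emph{fibration} is a projective morphism $f\colon X\to S$ of normal varieties with $f_*\cO_X=\cO_S$. A morphism is \emph{separable} if it is separable onto its image. An open subset is \emph{big} if its complement has codimension at least two.
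\item In relative dimension one, $\deg_\eta$ is the degree on the generic fiber. The pair $(X_\eta,\Delta_\eta)$ is lc (resp.\ klt) when the horizontal coefficients of $\Delta$ are $\le1$ (resp.\ $<1$).
\item For Weil $\Q$-divisors, $D\succeq D'$ means that $D-D'$ is $\Q$-linearly equivalent to an effective divisor. We write $D|_Z$ for a pullback to $Z$. The relation $\succeq$ and the Iitaka dimension can be checked after a finite surjective pullback.
\item $T^\nu$ is the normalization of $T$. For normal $X$, the $k$-variety $X^{1/p^e}$ is the normalization of $X$ in $K(X)^{1/p^e}$, so that $K_X|_{X^{1/p^e}}\sim p^eK_{X^{1/p^e}}$. The relative Frobenius is $X\to X^{(p)}$. A normal finite purely inseparable cover of a $\Q$-factorial variety is $\Q$-factorial.
\end{itemize}

\section{Preliminaries}

We use two standard formulas. If $Y\to X$ is a finite purely inseparable morphism of height one between normal varieties, then $\Omega_{Y/X}$ is locally free in codimension one and
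\begin{equation}\label{eq:height}
K_X|_Y\sim K_Y+(p-1)\det\Omega_{Y/X}
\end{equation}
(\cite[Corollary~3.4]{Eke87}, \cite[Proposition~2.10]{PW22}). If $T$ is a prime divisor on a normal $\Q$-factorial variety $X$, and $\Gamma\ge0$ contains $T$ with coefficient one, then
\begin{equation}\label{eq:adj}
(K_X+\Gamma)|_{T^\nu}\succeq K_{T^\nu}
\end{equation}
(\cite[Proposition~4.5]{Kol13}).

The next lemma is due to Igusa and Serre \cite{Ser58}. We recall a proof that applies to normal varieties.

\begin{lem}\label{lem:serre}
Let $X\to S$ be a fibration of projective varieties and $S\to A$ the Albanese morphism. Then $H^0(A,\Omega_A)\to\Omega_{K(X)/k}$ is injective.
\end{lem}
\begin{proof}
The kernel is stable under the Cartier operator. Its annihilator is therefore the Lie algebra of a subgroup scheme $H\subseteq A$ of height one, and $X\to A/H$ has zero differential. So local functions on $A/H$ become $p$-th powers in $K(X)$, and hence in $K(S)$, which is algebraically closed in $K(X)$. Thus $S\to A/H$ factors through $S^{(p)}$. By the universal property, $A\to A/H$ factors through $A\to A^{(p)}$. Hence $\operatorname{Lie}H=\operatorname{Lie}A$.
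\end{proof}

Let $g\colon Y\to W$ be a fibration of relative dimension one with $Y$ $\Q$-factorial. Only codimension one on $W$ will matter, so we work over a big open subset where $W$ is regular and $g$ is flat. For $\Q$-divisors $E,E'$ on $Y$, put
\[
\pair E{E'}:=g_*(E\cdot E')\in\operatorname{Cl}(W)\otimes\Q .
\]
This pairing is symmetric and bilinear, and $\pair{g^*L}E=(\deg_\eta E)L$ (\cite[Chapter~2]{Ful98}). For a horizontal prime divisor $T$ we have $\pair ET=g_*(E|_{T^\nu})$. If $E,E'\ge0$ have no common component, then $\pair E{E'}\succeq0$.

\begin{lem}\label{lem:hodge}
Suppose that the generic fiber of $g$ is $\mathbb P^1_{K(W)}$ and that
\[
K_{Y/W}+G+V\simQ g^*L
\]
for $\Q$-divisors $G,V,L$, with $V$ effective and vertical. Then $\pair GG\preceq4L$.
\end{lem}
\begin{proof}
Zariski's lemma says that $\pair\Phi\Phi\preceq0$ for vertical $\Phi$. To see this, we may assume that $\Phi$ lies over one prime divisor $Q$. Write $g^*Q=\sum\Phi_i$, where the $\Phi_i$ are positive multiples of distinct prime divisors, and $\Phi=\sum x_i\Phi_i$. Since $\sum_j\pair{\Phi_i}{\Phi_j}=0$, we get $\pair\Phi\Phi=-\sum_{i<j}(x_i-x_j)^2\pair{\Phi_i}{\Phi_j}\preceq0$.

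Let $\sigma$ be the closure of a rational point of the generic fiber. By \eqref{eq:adj}, $\pair{K_{Y/W}+\sigma}\sigma\succeq0$. As $\deg_\eta G=2$, the divisor $G-2\sigma$ is $\Q$-linearly equivalent to a vertical one. Hence $\pair{G-2\sigma}{G-2\sigma}\preceq0$, which gives
\[
\pair GG\preceq4\pair{G-\sigma}\sigma=4L-4\pair{K_{Y/W}+\sigma}\sigma-4\pair V\sigma\preceq4L.\qedhere
\]
\end{proof}

\section{Canonical divisors under Frobenius base changes}

\subsection{The tower of base changes}\label{sec:tower}
Let $f\colon X\to S$ be a fibration of projective varieties, possibly the identity. Assume that the Albanese morphism $a_S\colon S\to A$ is generically finite. Let $\bF\subseteq\bK\subseteq\bL$ be the function fields of $a_S(S)$, $S$ and $X$, and put
\[
\bK_e=\bK\bF^{1/p^e},\qquad \bL_e=\bL\bF^{1/p^e},\qquad I_e=H^0(A^{1/p^e},\Omega_{A^{1/p^e}}).
\]
Normalizing $S$ in $\bK_e$ and $X$ in $\bL_e$ gives morphisms $X_e\to S_e\to A^{1/p^e}$.

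For $e\ge1$, the forms in $I_e$ span $\Omega_{\bF^{1/p^e}/k}$, so they span $\Omega_{\bL_e/\bL_{e-1}}$. Choose a basis $\omega_1,\dots,\omega_r$ of the latter among them. Let $B_e\ge0$ be the divisor of the section $\omega_1\wedge\dots\wedge\omega_r$ of $\det\Omega_{X_e/X_{e-1}}$. By \eqref{eq:height} and Cramer's rule,
\begin{gather}
K_{X_{e-1}}|_{X_e}\sim K_{X_e}+(p-1)B_e,\label{eq:tower}\\
\operatorname{Im}\bigl(I_e\to\Omega_{\bL_e/\bL_{e-1}}\bigr)\subseteq\textstyle\bigoplus_iH^0(X_e,B_e)\,\omega_i.\label{eq:cramer}
\end{gather}
Here $H^0(X_e,B_e)$ is viewed as a subspace of $\bL_e$.

\begin{lem}\label{lem:eff}
A normal projective variety $S$ of maximal Albanese dimension has $K_S\succeq0$.
\end{lem}
\begin{proof}
Take $X=S$. For $e\gg0$ the finite extension $\bK_e/\bF^{1/p^e}$ is separable. Then $I_e$ spans $\Omega_{\bK_e/k}$, so $K_{S_e}\succeq0$. Now apply \eqref{eq:tower}.
\end{proof}

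\begin{lem}\label{lem:dep}
If the multiplication map $H^0(X_1,B_1)\otimes_k\bK_1\to\bL_1$ is injective, then $a_S$ is separable and surjective.
\end{lem}
\begin{proof}
The composition $I_1\to\Omega_{\bL_1/\bL}\to\Omega_{\bL^{1/p}/\bL}=\Omega_{\bL^{1/p}/k}$ is injective, by Lemma~\ref{lem:serre} for $X^{1/p}\to S^{1/p}$. So the hypothesis and \eqref{eq:cramer} show that $I_1\otimes_k\bK_1\to\Omega_{\bL_1/\bL}$ is injective. This map factors through $\Omega_{\bK_1/\bK}$, whence
\[
p^{\dim A}\le[\bK_1:\bK]\le[\bF^{1/p}:\bF]=p^{\dim S}.
\]
Thus $\dim A=\dim S$, and $\bK$ is linearly disjoint from $\bF^{1/p}$ over $\bF$.
\end{proof}

\subsection{A generically smooth model}
For the rest of this section, $f$ has relative dimension one, $X$ is $\Q$-factorial, and $\Delta\ge0$ is a $\Q$-divisor on $X$.

\begin{lem}\label{lem:insep}
Suppose that $f$ is inseparable. Put $\bK'=\bK^{1/p}$ and $\bL'=\bL\bK'$.
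\begin{enumerate}[\rm(1)]
\item The image of $\Omega_{\bK'/k}\to\Omega_{\bL'/\bL}$ has $\bK'$-dimension greater than $r:=\dim_{\bL'}\Omega_{\bL'/\bL}$.
\item If $\deg_\eta K_X\le0$, then $\bL\bK^{1/p^\infty}$ is a rational function field over $\bK^{1/p^\infty}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a $p$-basis $x_1,\dots,x_r\in\bK'$ of $\bL'/\bL$, with dual derivations $\partial_i$. If the image had dimension $r$, the formula $dy=\sum\partial_i(y)\,dx_i$ would show that each $\partial_i$ preserves $\bK'$. The $\partial_i$ commute, satisfy $\partial_i^p=0$, and have common kernel $\bK'\cap\bL=\bK$ on $\bK'$. So $[\bK':\bK]\le p^r=[\bL':\bL]$. Then $\bK'$ and $\bL$ are linearly disjoint over $\bK$, and $f$ is separable, a contradiction.

(2) Let $C$ be the regular projective curve over $\bK'$ with function field $\bL'$. Since $\bL'\subseteq\bL^{1/p}$, the field $\bK'$ is algebraically closed in $\bL'$. Let $B\ge0$ be the divisor of $dx_1\wedge\dots\wedge dx_r$ as a section of $\det\Omega_{C/X_\eta}$. By (1) and Cramer's rule, $H^0(C,B)\ne\bK'$, so $\deg B>0$. By \eqref{eq:height}, $\deg K_C+(p-1)\deg B\le0$. Hence $\deg K_C=-2$ and $C$ is a conic.

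If $p$ is odd, then $\deg B=1$ and $C\cong\mathbb P^1$. If $p=2$, the reduction of $C$ over $\bK^{1/p^\infty}$ is a line or a smooth conic. It has a rational point, as does every conic over a perfect field of characteristic two.
\end{proof}

\begin{prop}\label{prop:model}
Fix $e\gg0$, and put $Y=X_e$ and $W=S_e$, with morphisms $\pi\colon Y\to X$ and $g\colon Y\to W$.
\begin{enumerate}[\rm(1)]
\item The morphism $g$ is a fibration with smooth generic fiber. If $f$ is inseparable and $\deg_\eta K_X\le0$, this fiber is $\mathbb P^1_{K(W)}$.
\item There are effective $\Q$-divisors $G,V$ on $Y$ and $P$ on $W$, with $V$ vertical and all components of $G$ horizontal, such that over a big open subset of $W$,
\[
\pi^*(K_X+\Delta)\simQ K_Y+G+V+g^*P.
\]
\item Suppose that $a_S$ is inseparable or not surjective. Then the divisors in {\rm(2)} can be chosen so that for every horizontal prime divisor $T\subset Y$ there is a rational $j\ge0$ with
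\[
\kappa\bigl(W,\pair{G+g^*P-jT}T\bigr)\ge1.
\]
\item Suppose that $(X_\eta,\Delta_\eta)$ is klt. Then for every horizontal prime divisor $T\subset Y$ there is a rational $c>0$ with $\pair TT\succeq-c\pair{\pi^*(K_X+\Delta)}T$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The field $\bigcup\bK_e$ is algebraic over the perfect field $\bF^{1/p^\infty}$, so it equals $\bK^{1/p^\infty}$. It is algebraically closed in $\bigcup\bL_e\subseteq\bL^{1/p^\infty}$. Hence $\bigcup\bL_e$ is the function field of a smooth, projective, geometrically integral curve over it. The curve and the identification of its function field descend to $\bK_e$ for $e\gg0$. The second assertion follows from Lemma~\ref{lem:insep}(2).

(2) Let $\mathfrak M$ be the movable part of the pullback of $|B_1|$ to $Y$, and let $M\in\mathfrak M$ be general. By \eqref{eq:tower},
\[
\pi^*(K_X+\Delta)\simQ K_Y+M+R\qquad\text{with }R\ge0.
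\]
Over a dense open subset of $W$, the morphism $g$ is smooth with integral fibers. Only finitely many prime divisors lie over the complement, and $M$ contains none of them. So the vertical part of $M$ has the form $g^*P$ over a big open subset. Let $G$ be the horizontal part of $M+R$ and $V$ the vertical part of $R$. Note that $G+g^*P\ge M$.

(3) The valuation $\ord_T$ is trivial on $\bK_1$, so functions of pairwise distinct orders are linearly independent over $\bK_1$. By Lemma~\ref{lem:dep}, the space $H^0(X_1,B_1)$ has no basis of such functions. It therefore contains $s,s'$ of equal order such that $u:=(s/s')|_T\notin k$.

Let $M'\in\mathfrak M$ be the member given by $s'$, and write
\[
G+g^*P\sim M'+(G+g^*P-M)=jT+E,
\]
where $j\ge0$ and $E\ge0$ does not contain $T$. Then $E+\dv(s/s')\ge0$, so the poles of $u$ on $T^\nu$ lie in $E|_{T^\nu}$. The coefficients of the minimal polynomial of $u$ over $K(W)$ thus have poles only along the effective divisor $g_*(E|_{T^\nu})$. They are not all in $k$, so $\kappa(W,\pair ET)\ge1$.

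(4) Let $a<1$ be the coefficient of $T_0=\pi(T)$ in $\Delta$. By \eqref{eq:adj} and Lemma~\ref{lem:eff},
\[
\bigl(K_X+\Delta+(1-a)T_0\bigr)|_{T_0^\nu}\succeq K_{T_0^\nu}\succeq0.
\]
Pull this back to $T^\nu$ and push it forward to $W$. The assertion follows because $\pi^*T_0$ is a positive multiple of $T$.
\end{proof}

\section{The formula for inseparable fibrations}\label{sec:insep}

In this section we prove Theorem~\ref{thm:main}. Note that $\deg_\eta K_X\le0$ by (C2). For a horizontal prime divisor $T$, let $\bar T$ be the normalization of $S$ in $K(T)$. It agrees with $T^\nu$ over a big open subset of $S$.

\subsection{The case when $a_S$ is separable}
Here $S_e=S^{1/p^e}$ and $I_e$ spans $\Omega_{\bK_e/k}$ for all $e$. Also $X_1\to S_1$ is a fibration, since $\bL_1\subseteq\bL^{1/p}$. By Lemma~\ref{lem:insep}(1) and \eqref{eq:cramer}, some $t\in H^0(X_1,B_1)$ is not in $\bK_1$. For general $\lambda\in k$, the function $t-\lambda$ then vanishes along a horizontal prime divisor $T\subset X_1$ that does not occur in $B_1+\Delta|_{X_1}$. The divisor
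\[
\Gamma:=(p-1)B_1+\Delta|_{X_1}+\frac{\dv(t-\lambda)}{\ord_T(t-\lambda)}
\]
is effective and contains $T$ with coefficient one. By \eqref{eq:tower}, $K_{X_1}+\Gamma\simQ D|_{X_1}$ over a big open subset of $S$. Hence $\bar T\to S_1$ has degree at most two, and \eqref{eq:adj} gives $D|_{\bar T}\succeq K_{\bar T}$.

We claim that $K_{\bar T}\succeq\frac12K_{S_1}|_{\bar T}$. If $\bar T\to S_1$ is separable, this follows from the ramification formula and $K_{S_1}\succeq0$. Otherwise $p=2$, and there is a factorization $S_2\to\bar T\to S_1$. The sheaf $\Omega_{S_2/\bar T}$ is generically spanned by $I_2$, so \eqref{eq:height} gives
\[
K_{\bar T}|_{S_2}\succeq K_{S_2}\simQ\tfrac12K_{S_1}|_{S_2}.
\]
This proves the claim. Since $K_{S_1}\simQ\frac1pK_S|_{S_1}$, we obtain $D\succeq\frac1{2p}K_S$.

\subsection{The case when $a_S$ is inseparable and the generic fiber is klt}
We apply Proposition~\ref{prop:model}. The generic fiber of $g$ is $\mathbb P^1$, and
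\[
K_{Y/W}+G+V\simQ g^*(D|_W-K_W-P).
\]
Since $K_W\succeq0$ and $P\ge0$, Lemma~\ref{lem:hodge} yields
\[
\pair{G+g^*P}G=\pair GG+2P\preceq4D|_W.
\]
Write $G=\sum\gamma_iT_i$ with $\gamma_i>0$. The sum is not empty, as $\deg_\eta G=2$. By parts (3) and (4) of the proposition, there are $j_i\ge0$ and $c_i>0$ such that $\Xi_i:=\pair{G+g^*P-j_iT_i}{T_i}$ has positive Iitaka dimension and $\pair{T_i}{T_i}\succeq-c_iD|_W$. Therefore
\[
\sum\gamma_i\Xi_i=\pair{G+g^*P}G-\sum\gamma_ij_i\pair{T_i}{T_i}\preceq\Bigl(4+\sum\gamma_ij_ic_i\Bigr)D|_W,
\]
and $\kappa(S,D)\ge1$.

\subsection{The case when $a_S$ is inseparable and the generic fiber is not klt}
Now $\Delta$ has a horizontal component $T$ with coefficient one. By \eqref{eq:adj} and Lemma~\ref{lem:eff}, $D|_{\bar T}\succeq K_{\bar T}\succeq0$. Hence $\kappa(S,D)\ge0$.

A regular curve is smooth at any closed point with separable residue field, and $X_\eta$ is nowhere smooth. As $\deg_\eta T\le2$, the extension $K(T)/\bK$ is purely inseparable of degree $p=2$.

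Suppose that $\kappa(S,D)=0$. Then $\kappa(\bar T,K_{\bar T})=0$, so $\bar T$ is birational to an abelian variety $A'$. This is \cite[Theorem~0.2]{HPZ19} if $\bar T$ has a resolution, and Proposition~\ref{prop:hpz} in general. The induced map $A'\to A$ is a finite morphism. Its image $a_S(S)$ is a translate of an abelian subvariety, so it is all of $A$. Since $\bar T$ is normal and $A'$ is finite over $A$, the map $\bar T\dashrightarrow A'$ is a morphism.

The inclusion $K(T)^p\subseteq\bK$ now gives a morphism $S\to\bar T^{(p)}\to A'^{(p)}$, which must factor through $a_S$. Thus $\bK^p\subseteq K(A')^p\subseteq K(A)$, and $a_S$ is purely inseparable of height one. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The Albanese morphism when the anticanonical divisor is nef}\label{sec:alb}

We prove Theorem~\ref{thm:alb} by the numerical version of the same computation. The finite morphism $S\to A$ is the Albanese morphism of $S$, and we may assume $n:=\dim S>0$. Take $g\colon Y\to W$ and $G,V,P$ from Proposition~\ref{prop:model}, and put $N=-\pi^*(K_X+\Delta)$, which is nef.

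Let $C\subseteq W$ be the intersection of $n-1$ general very ample divisors. It is a smooth curve that avoids any prescribed subset of codimension two. So $g^{-1}(C)$ is an irreducible surface, with smooth generic fiber over $C$, and $Y$ is regular at all but finitely many of its points. Let $Z$ be the minimal resolution of its normalization, with morphism $h\colon Z\to C$. By adjunction, $K_{Y/W}|_Z$ is the sum of $K_{Z/C}$ and an effective vertical divisor, which comes from the conductor and the exceptional curves. Hence
\begin{equation}\label{eq:surface}
K_{Z/C}+(G+N)|_Z+V'\simQ-h^*\bigl((K_W+P)|_C\bigr)
\end{equation}
with $V'\ge0$ vertical.

For divisors on $Y$, write $(E\cdot E')$ for the number $E|_Z\cdot E'|_Z=\pair E{E'}\cdot C$. Proposition~\ref{prop:model}(4) gives $(T^2)\ge c\,(N\cdot T)\ge0$ for every horizontal prime divisor $T$. Also $K_W\cdot C\ge0$ and $P\cdot C\ge0$. We claim that
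\begin{equation}\label{eq:zero}
K_W\cdot C=P\cdot C=0,\qquad (G\cdot T)=0\ \text{ for every component $T$ of $G$.}
\end{equation}
By \eqref{eq:surface}, the generic fiber of $h$ has genus zero or one.

\emph{Genus zero.} By Tsen's theorem, Lemma~\ref{lem:hodge} applies to $h$. It gives
\[
\bigl((G+N)^2\bigr)+4K_W\cdot C+4P\cdot C\le0.
\]
When $G$ is expanded into its components, every term on the left is non-negative. So all terms vanish.

\emph{Genus one.} Here $G=0$. The divisor $K_{Z/C}$ is numerically equivalent to an effective one, by the canonical bundle formula for elliptic surfaces and $\chi(\cO_Z)\ge0$ (\cite[Theorem~2]{BM77}, \cite[Chapter~V]{CD89}). Intersecting \eqref{eq:surface} with an ample divisor gives \eqref{eq:zero}.

Let $T$ be a component of $G$, or any horizontal prime divisor if $G=0$. For all $j\ge0$,
\[
\pair{G+g^*P-jT}T\cdot C=-j\,(T^2)\le0.
\]
A divisor of positive Iitaka dimension has positive degree on $C$. So by Proposition~\ref{prop:model}(3), $a_S$ is separable and surjective.

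It follows that $W=S^{1/p^e}$. By \eqref{eq:zero} and Lemma~\ref{lem:eff} we have $K_W\simQ0$, and hence $K_S\simQ0$. The ramification divisor of $a_S$ therefore vanishes, and $a_S$ is \'etale by purity of the branch locus. By the Serre--Lang theorem (\cite[\S18]{Mum70}), $S$ is an abelian variety. Thus its Albanese morphism is an isomorphism.\qed

\section{The formula for separable fibrations}\label{sec:sep}

The following statement contains \cite[Theorem~1.2]{CWZ}. The argument is that of \cite{Wit21} and \cite[Section~6]{CWZ}. We only add that a high Frobenius power makes the bad point rational, so that one cover suffices.

\begin{thm}
Let $f\colon X\to S$ be a separable fibration of relative dimension one with $X$ $\Q$-factorial. Suppose that $\Delta\ge0$ has horizontal coefficients at most $\theta\in[0,1]$, and that $K_X+\Delta\simQ f^*D$ with $D$ $\Q$-Cartier. Then there are a normal finite purely inseparable cover $\bar T\to S$ and a rational $t\in[\frac{1-\theta}{2-\theta},1]$ such that
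\[
D|_{\bar T}\succeq tK_S|_{\bar T}+(1-t)K_{\bar T}.
\]
\end{thm}
\begin{proof}
If the geometric generic fiber $X_{\bar\eta}$ is smooth and $(X_{\bar\eta},\Delta_{\bar\eta})$ is lc, then $D\succeq K_S$ by the classical formula (\cite{CZ15,CTX15}; see \cite[Section~3.1]{Wit21}). Otherwise, either $X_{\bar\eta}\cong\mathbb P^1$ and $\Delta_{\bar\eta}$ has a coefficient greater than one, or $X_{\bar\eta}$ is singular of arithmetic genus one. In the second case the singularity is a cusp, because a regular curve is geometrically unibranch.

Pass to a big open subset of $S$, so that $S$ is regular and $f$ is flat. Let $W=S^{1/p^e}$ with $e\gg0$, and $Y=(X\times_SW)^\nu$. Then $(K_{X/S}+\Delta)|_Y\simQ K_{Y/W}+\Gamma$, where $\Gamma$ is the sum of $\Delta|_Y$ and the conductor. On $Y_{\bar\eta}\cong\mathbb P^1$, the divisor $\Gamma$ has degree two and a unique point with coefficient $\gamma\in(1,2]$. This point is Galois invariant, so for $e\gg0$ it defines a rational section $\sigma$ of $Y\to W$.

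Let $T\subset X$ be the image of $\sigma$, let $a\le\theta$ be its coefficient in $\Delta$, and write $T|_Y=m\sigma$. The normalization $\bar T$ of $S$ in $K(T)$ lies between $W$ and $S$. Applying \eqref{eq:adj} to $\sigma$ and to $T$ gives
\[
(D-K_S)|_W\succeq(\gamma-1)\pair\sigma\sigma,\qquad D|_W+(1-a)m\pair\sigma\sigma\succeq K_{\bar T}|_W.
\]
Eliminating $\pair\sigma\sigma$ gives the formula with $t=\frac{(1-a)m}{(1-a)m+\gamma-1}\ge\frac{1-\theta}{2-\theta}$.
\end{proof}

\appendix
\section{Normal varieties of Kodaira dimension zero}

For smooth $Z$, the next result is \cite[Theorem~0.2]{HPZ19}. We follow the plan of that paper, with a direct duality argument in place of generic vanishing. The use of regularity in Step~2 is Keeler's \cite{Kee08}.

\begin{prop}\label{prop:hpz}
A normal projective variety $Z$ of maximal Albanese dimension with $\kappa(Z,K_Z)=0$ is birational to an abelian variety.
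\end{prop}
\begin{proof}
\emph{Step 1: reductions.} Apply Section~\ref{sec:tower} to $X=S=Z$. By \eqref{eq:tower} and Lemma~\ref{lem:eff}, $K_Z|_{Z_1}\succeq B_1$, so $H^0(Z_1,B_1)=k$. By Lemma~\ref{lem:dep}, the Albanese morphism $Z\to A$ is separable and surjective. Let $a\colon U\to A$ be its restriction to the \'etale locus. Every prime divisor outside $U$ occurs in the ramification divisor, so $H^0(U,\cO_U)=k$. For any isogeny $A'\to A$, the scheme $U\times_AA'$ is smooth over $k$, and finite and flat over $U$. Its regular functions are thus algebraic over $k$, hence locally constant.

It suffices to embed $K(U)$ over $K(A)$ into $K(A')$ for some isogeny $A'\to A$. Indeed, every separable subextension of $K(A')/K(A)$ is the function field of a quotient of $A'$. We may therefore replace $A$ by an isogenous cover, and $U$ by a component of its pullback, so that $A$ has a principal polarization $\Theta$.

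Let $b\colon\bar U\to A$ be the normalization of $A$ in $K(U)$, and put $\cG=b_*\omega_{\bar U}$. This is a subsheaf of $a_*\omega_U\cong a_*\cO_U$ with the same generic stalk. The trace maps $F^e_*\cG\to\cG$ of the absolute Frobenius $F$ are generically surjective.

Identify $A$ with its dual. Let $\mathcal P$ be the Poincar\'e bundle and $P_x$ the line bundle given by $x\in A$. Recall that a bundle is \emph{homogeneous} if it is an iterated extension of bundles $P_x$, and \emph{unipotent} if all these factors are trivial.

\smallskip
\emph{Step 2: some homogeneous bundle $\mathcal H$ maps generically onto $\cG$.} Let $\cN$ be an ample line bundle or a sheaf of finite length on $A$. Its Fourier--Mukai transform $\widehat\cN=Rp_{1*}(\mathcal P\otimes p_2^*\cN)$ is a vector bundle, which is homogeneous in the second case.

Put $n=\dim A$ and $\mathcal Q_i=R^ip_{2*}(b\times\mathrm{id})^*\mathcal P$. Take $\cL=\cO_A(\ell\Theta)$, with $\ell>3n$ prime to $p$ and so large that no $\mathcal Q_i\otimes\cL$ has higher cohomology. By Krull's intersection theorem, there is a finite subscheme $\Sigma\subset A$ such that $H^0(\mathcal Q_n\otimes\cL)\to H^0(\mathcal Q_n\otimes\cL|_\Sigma)$ is injective. For $\cN=\cL$ and $\cN=\cL|_\Sigma$, duality and the two Leray spectral sequences on $\bar U\times A$ give natural isomorphisms
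\[
\Hom(\widehat\cN,\cG)^\vee\cong H^n(\bar U,b^*\widehat\cN)\cong H^0(A,\mathcal Q_n\otimes\cN).
\]
So every map $\widehat\cL\to\cG$ factors through the homogeneous bundle $\widehat{\cL|_\Sigma}$. It remains to show that such maps generate $\cG$ generically.

For $e\gg0$, Serre vanishing shows that $(F^e_*[\ell]^*\cG)\otimes\cL$ is $0$-regular with respect to $3\Theta$, hence globally generated. Since $[\ell]$ is \'etale, $[\ell]^*$ commutes with $F^e_*$, and so $[\ell]^*\cG\otimes\cL$ is generically globally generated. By \cite[(3.1) and Proposition~3.11]{Muk81}, $[\ell]^*\widehat\cL$ is a sum of copies of $\cL^{-1}$, and $[\ell]_*[\ell]^*\widehat\cL=\bigoplus_{\ell x=0}\widehat\cL\otimes P_x$ is a sum of copies of $\widehat\cL$. Thus a sum of copies of $[\ell]^*\widehat\cL$ maps generically onto $[\ell]^*\cG$. Apply $[\ell]_*$ and project onto the summand $\cG$.

\smallskip
\emph{Step 3: the factors of $\mathcal H$ may be taken to be torsion.} Let $J_0\subset A$ be the finite set of factors of $\mathcal H$, and let $J$ be the closed set $\{y:\Hom(P_y,\cG)\ne0\}$. Each $F^e_*\mathcal H$ maps generically onto $\cG$. It is homogeneous, with factors $P_y$ such that $p^ey\in J_0$ (\cite[Corollary~1.7]{Oda71}). It splits into summands of the form $P_y\otimes(\text{unipotent})$, and those with $y\notin J$ map to zero. So we need an $e$ for which every $y\in J$ with $p^ey\in J_0$ is torsion.

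Suppose there is none. Then some irreducible component $J'$ of $J$ contains non-torsion points $y,y'$ with $p^ey=p^{e'}y'$ and $e>e'$. In particular $y\ne y'$. The abelian subvariety $A''$ generated by $J'-y$ is thus nonzero, and it contains $(p^e-p^{e'})y$. If $m$ is a large multiple of $p^e-p^{e'}$, every $x\in A''$ is a sum of $m$ points of $J'$. Hence $a^*P_x^{-1}$ has a nonzero section on $U$.

The product of the sections for $x$ and $-x$ is a nonzero constant, so $a^*P_x$ is trivial. Let $A^\circ$ be a dense open set over which $a$ is finite. Taking norms, we find that $A''(k)=(\deg a)A''(k)$ lies in the kernel of $\Pic A\to\Pic A^\circ$. This kernel is finitely generated, a contradiction.

\smallskip
\emph{Step 4: conclusion.} Since $[p]^*$ kills $H^1(A,\cO_A)$, some $[m]^*\mathcal H$ is now trivial. So $[m]^*\cG$ is generically generated by global sections. By Step~1, these are locally constant functions on $U\times_{A,[m]}A$. The $K(A)$-algebra $K(U)\otimes_{K(A),[m]}K(A)$ is therefore spanned by idempotents, which gives the required embedding.
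\end{proof}

\end{document}
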